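\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem}

\renewcommand*{\ge}{\geqslant}
\renewcommand*{\le}{\leqslant}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\MMS}{\mathrm{mms}}
\newcommand{\SEP}{\mathrm{sep}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Half of the Maximin Share on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of the vertices of a graph among $n$ agents with additive utilities, each of whom must receive a connected bundle. On trees every agent can be given her maximin share, but for general graphs it has been open whether any constant fraction of this share can be guaranteed. We prove that on every graph all agents can simultaneously obtain $n/(2n-1)>1/2$ of their maximin shares, and that one half can be attained in polynomial time. The guarantee holds even for a larger share, defined through vertex separators, for which the factor $n/(2n-1)$ is optimal. For identical agents, our algorithm improves the approximation factor for max-min balanced connected partition from $3$ to $2$.
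\end{abstract}

\section{Introduction}
A farming cooperative is being dissolved, and its fields must be shared among the members. They disagree about the value of individual fields, but each of them wants a holding that she can cross without entering anyone else's land. Even a barren field may then be contested, because it is the only route between two fertile ones. Bouveret et al.~\cite{BCEIP} model such problems by a graph whose vertices are the items, and require every bundle to be connected.

A natural benchmark in this model is the \emph{maximin share} (MMS)~\cite{Budish}: the value that an agent can secure by cutting the graph into $n$ connected pieces and taking the worst one. Bouveret et al.\ proved that on a tree all agents can receive their maximin shares, and that this may fail on a cycle. For arbitrary graphs, even approximate guarantees have been elusive, since a bundle that is worth little to an agent may still cut through all of her pieces. Bla\v{z}ej et al.~\cite[Question~1]{BDLPR} ask whether some constant fraction of the maximin share can be guaranteed on all connected graphs.

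\smallskip
\noindent{\bf Our contribution\ }
We answer this question positively. On every graph, there is a connected allocation that gives each of the $n$ agents at least $n/(2n-1)$ of her maximin share, and an allocation that gives each agent at least half of her share can be computed in polynomial time (Theorem~\ref{thm:main}). The first allocation also gives each agent the share that she could secure by cutting the graph into $2n-1$ pieces.

The factors $n/(2n-1)$ and $1/2$ hold for an upper bound on the maximin share, which we call the \emph{separator share}. For this share the factor $n/(2n-1)$ is best possible for every $n$. For the maximin share itself we do not determine the best constant; it now lies between $1/2$ and $3/4$.

The main ingredient is a procedure that is given a target utility for each agent. It either meets all targets, or finds a separator showing that some agent's target is too high. The procedure extends the blossom algorithm for maximum matching to agents who value the vertices differently. It also yields a $2$-approximation for max-min balanced connected partition and a rainbow theorem for disjoint paths.

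\smallskip
\noindent{\bf Related work\ }
To our knowledge, the only previous guarantee for all graphs is the fraction $1/(m-n+1)$, where $m$ is the number of items~\cite{BILS}. Constants are known for special classes. Lonc and Truszczynski~\cite{LT} obtain $(\sqrt5-1)/2$ for cycles, and show that no constant above $3/4$ is possible there. Lonc~\cite{Lonc} obtains $1/(d-1)$ for graphs with no induced $K_{1,d}$, $d\ge3$. Bla\v{z}ej et al.~\cite{BDLPR} obtain $1/2$ for graphs whose blocks are cycles or cliques, $1/4$ for complete multipartite graphs, and $3/(7\cdot2^k-3)$ for split graphs with at most $2^k$ agent types. Our bound improves the results of \cite{Lonc,BDLPR} just listed. It does not improve the bounds for trees, for cycles, or for complete graphs, where $7/9$ is attainable~\cite{HZ}. For a divisible graph and monotone utilities, there are guarantees in which the number of pieces depends on the feedback vertex number~\cite{ESS} or on the treewidth~\cite{BHS}.

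The work closest to ours in technique is that of Casel et al.~\cite{CFINZ}, who give a $3$-approximation for identical agents. We borrow from them the idea that a heavy connected set can either be split or has a cut vertex with light branches, and that such branches should be redistributed among the cut vertices. Our alternating forests and their shrinking are modeled on those of Edmonds~\cite{Edmonds}, and our levels on the distance labels of flow algorithms~\cite{GT}. Letting an unserved agent take over another agent's bundle is the idea of the last-diminisher method, which Bouveret et al.\ use for trees. Finally, on complete graphs the separator share is the truncated proportional share of Babaioff et al.~\cite{BEF}, for which the optimal factor is known to be $n/(2n-1)$. We show that the same factor can be achieved on every graph.

\section{Our Model}
We use the model of \cite{BCEIP}, except that utilities need not be normalized.

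\begin{define}
An \emph{instance} $I=(G,N,\calU)$ consists of a graph $G=(V,E)$ with $m$ vertices, a set $N=\{1,\dots,n\}$ of \emph{agents}, and a tuple $\calU$ of utility functions $u_i:V\to\mathbb{R}_{\ge0}$, $i\in N$. For $S\subseteq V$ we write $u_i(S)=\sum_{v\in S}u_i(v)$.
\end{define}

A set of vertices is \emph{connected} if it is empty or induces a connected subgraph. Two disjoint sets are \emph{adjacent} if some edge joins them. A \emph{valid allocation} $\pi$ assigns pairwise disjoint connected sets $\pi(i)$ to the agents. In statements about running time, all numbers are rational and encoded in binary.

Let $\MMS_i^d(I)$ be the largest $\tau\ge0$ such that $G$ has $d$ disjoint connected sets, each worth at least $\tau$ to agent $i$. Her \emph{maximin share} is $\MMS_i(I)=\MMS_i^n(I)$. If $G$ is connected, leftover vertices can be attached one by one to adjacent sets. In that case our definition agrees with the one in \cite{BCEIP}, which uses partitions of $V$, and every valid allocation can be extended so that it allocates all items.

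\begin{define}
The \emph{separator share} $\SEP_i(I)$ is the largest $\tau>0$ such that
\begin{equation}\label{eq:sep}
|X|+\sum_{C}\left\lfloor u_i(C)/\tau\right\rfloor\ \ge\ n\qquad\text{for every }X\subseteq V,
\end{equation}
where $C$ ranges over the components of $G-X$. If there is no such $\tau$, we set $\SEP_i(I)=0$.
\end{define}

The values of $\tau$ that satisfy \eqref{eq:sep} form the interval $(0,\SEP_i(I)]$. Among $n$ disjoint connected sets, at most $|X|$ meet $X$, and each of the others lies in a component of $G-X$. Hence
\[
\MMS_i(I)\le\SEP_i(I).
\]
When $G$ is complete, \eqref{eq:sep} is equivalent to $\sum_{v\in V}\min\{u_i(v),\tau\}\ge n\tau$, the condition that defines the truncated proportional share.

\section{Allocations and Barriers}
We begin with the problem of meeting given utility targets. When our procedure fails, it returns the following certificate.

\begin{define}
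Let $q>0$. A \emph{$q$-barrier} for agent $j$ consists of a set $X\subseteq V$, a partition of $V\setminus X$ into pairwise non-adjacent, possibly empty sets $R_0,\dots,R_s$, and integers $p_0,\dots,p_s\ge0$ such that
\[
u_j(R_t)<(2p_t+1)\,q\qquad\text{for }t=0,\dots,s.
\]
Its \emph{order} is $|X|+p_0+\dots+p_s$.
\end{define}

\begin{prop}\label{prop:main}
For every instance with $n$ agents and all positive numbers $(q_i)_{i\in N}$, there is a valid allocation $\pi$ with $u_i(\pi(i))\ge q_i$ for all $i\in N$, or some agent $j$ has a $q_j$-barrier of order less than $n$. One of the two can be found in polynomial time.
\end{prop}

Suppose, for instance, that $q_i=1$ and all agents value each vertex at slightly less than $1$. The allocation is then essentially a matching of size $n$, and the proposition becomes the nontrivial direction of the Tutte--Berge formula. This explains why blossoms appear in the proof.

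By rescaling, we may assume that $q_i=1$ for all $i$. Call a set \emph{good} for agent $i$ if it is connected and worth at least $1$ to her. If a single vertex is good for some agent, we give it to her and remove both; a barrier for the remaining instance extends to the original one by adding this vertex to $X$. So, for the rest of this section, no single vertex is good for any agent.

The algorithm maintains a structure that serves some of the agents, and can do so in many different ways. An unserved agent either uses this flexibility to improve the structure, often by replacing another agent, or obtains a barrier from it.

\subsection{Scaffolds}
A \emph{blossom} $A$ consists of $p(A)\ge0$ agents, called its \emph{members}, and $2p(A)+1$ disjoint nonempty connected sets, called its \emph{cells}, whose union is denoted by $V(A)$. We require that, for every cell $U$, the members can be given disjoint good sets inside $V(A)\setminus U$. One such allocation is stored for each cell. In particular, any nonempty connected set forms a blossom with one cell and no members.

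\begin{define}
A \emph{scaffold} consists of the following data.
\begin{enumerate}[label=(S\arabic*),itemsep=2pt]
\item A partition of $V$ into sets called \emph{anchors}, single vertices called \emph{centers}, and vertex sets of blossoms. Every anchor and every center has an agent as its \emph{holder}, and every anchor is good for its holder. An agent has at most one role as a holder or a member, except that she may hold two anchors, in which case she is a \emph{double}.
\item For every center $z$ and every blossom $A$ adjacent to it in $G$, a cell $U(z,A)$ of $A$ that is adjacent to $z$, called the \emph{contact cell}.
\item A rooted forest $F$ whose nodes are the centers and the blossoms. Every root is a blossom, and every edge of $F$ joins a center to a blossom that is adjacent to it in $G$. The \emph{star} of a center $z$ consists of $z$ and the contact cells $U(z,A)$ of its neighbors $A$ in $F$. Removing any one of these cells from the star must leave a set that is good for the holder of $z$.
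\end{enumerate}
Agents who have a role are \emph{placed}, and the others are \emph{waiting}. An anchor is \emph{single} if its holder is not a double.
\end{define}

A subtree of $F$ is \emph{full} if it contains a blossom and, with each of its centers, all neighbors of that center in $F$. The trees of $F$ are full, and so are the trees of $F-z$ for any center $z$.

\begin{lemma}\label{lem:free}
Let $T$ be a full subtree of $F$ and let $W$ be a cell of a blossom in $T$. Then the agents placed in $T$ can be given disjoint good sets that use only vertices of the centers and blossoms of $T$ and avoid $W$.
\end{lemma}
\begin{proof}
Re-root $T$ at the blossom that contains $W$. The holder of each center receives its star without the contact cell in its new parent. The members of the new root use the allocation that avoids $W$. The members of any other blossom $A$ use the allocation that avoids $U(z,A)$, where $z$ is the new parent of $A$. These sets are good and pairwise disjoint, and none of them meets $W$.
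\end{proof}

We say that the lemma \emph{frees} $W$. Cells in different trees can be freed simultaneously, while the anchors stay with their holders. We will use two ways of building new scaffolds.

\smallskip
\noindent{\bf Restarting\ }
Suppose that some agents have been given disjoint good sets, one or two each. We obtain a scaffold by making these sets anchors and making every other vertex a one-cell blossom.

\smallskip
\noindent{\bf Gluing\ }
Let $A_1,\dots,A_k$ be distinct blossoms, $k\ge0$, and let $U_t$ be a cell of $A_t$. Let $D$ be a nonempty connected set that contains all $U_t$ and meets no other cell. To \emph{glue} these blossoms \emph{along $D$}, we pool their members and their cells, and replace $U_1,\dots,U_k$ by the one cell $D$. The result is a blossom. Indeed, it has $2\sum_t p(A_t)+1$ cells. To avoid $D$, each $A_t$ avoids $U_t$. To avoid another cell $W$, the blossom that contained $W$ avoids it, and every other $A_t$ avoids $U_t$.

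The glued blossom inherits the edges of $A_1,\dots,A_k$ in $F$, and $D$ replaces $U_t$ wherever it was a contact cell. If the $A_t$ lie in different trees and at most one of them has a parent, we again have a rooted forest. Since contact cells only grow, the condition on stars in (S3) is preserved.

\smallskip
To measure progress, we add some bookkeeping to the scaffold. A blossom is \emph{open} if it is adjacent in $G$ to an anchor or to another blossom, and \emph{closed} otherwise.

\begin{enumerate}[label=(S\arabic*),start=4,itemsep=2pt]
\item Every open root has one \emph{link} $(U,U')$. Here $U$ is a cell of the root, and $U'$ is an anchor or a cell of another blossom, adjacent to $U$.
\item Every blossom that is not a root is \emph{owned} by its parent. Every closed root that is adjacent to a center is owned by one such center. The remaining roots, including all open roots, have no owner.
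\end{enumerate}

The \emph{load} $L(z)$ of a center $z$ consists of $z$ and its contact cells in the blossoms that it owns. The \emph{load} $L(B)$ of an anchor $B$ consists of $B$ and all cells $U$ such that $(U,B)$ is a link. Loads are connected.

Form a digraph on the centers, with an arc from $w$ to $y$ whenever $y$ owns a blossom that is adjacent to $w$ in $G$. Its \emph{sources} are, by definition, the centers that own an open blossom. A center $z$ is \emph{near} if it can be reached from a source, and its \emph{level} $\ell(z)<m$ is then its distance from the set of sources. All other centers are \emph{far} and have level $m$.

Suppose that an open root $A$ has a link $(U,U')$, where $U'$ is a cell of a blossom $A_0$ in the same tree. Write the path in $F$ from $A_0$ up to $A$ as
\begin{equation}\label{eq:ring}
A_0,\ z_1,\ A_1,\ z_2,\ \dots,\ z_r,\ A_r=A .
\end{equation}
We call $z_1,\dots,z_r$ the \emph{ring} of $A$. The center $z_1$ owns the open blossom $A_0$, and $z_{t+1}$ owns $A_t$, which is adjacent to $z_t$. Hence all centers of a ring are near. Different rings lie in different trees, so they are disjoint. A center of the ring is \emph{content} if $U\cup U'$ is good for its holder.

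The \emph{potential} of a scaffold is the vector $(\Phi_1,\dots,\Phi_8)$, compared lexicographically, where
\begin{align*}
\Phi_1&=\#\text{ placed agents}, & \Phi_5&=\#\text{ open roots},\\
\Phi_2&=\#\text{ doubles}, & \Phi_6&=\textstyle\sum_{z\text{ a center}}\ell(z),\\
\Phi_3&=-\#\text{ single anchors}, & \Phi_7&=-\textstyle\sum_{A\text{ owned}}\ell(\text{owner of }A),\\
\Phi_4&=-\#\text{ blossoms}, & \Phi_8&=\#\text{ content centers}.
\end{align*}
Each coordinate is an integer of absolute value at most $m^2$.

\subsection{Improving a Scaffold}
\begin{lemma}\label{lem:step}
Given a scaffold and a waiting agent $j$, we can find in polynomial time either a scaffold of larger potential, or a $1$-barrier for $j$ whose order is the number of placed agents.
\end{lemma}
\begin{proof}
We carry out the first of Steps 1--5 that applies; if none does, Step 6 produces the barrier. When a step \emph{raises} $\Phi_k$, it leaves $\Phi_1,\dots,\Phi_{k-1}$ unchanged. If $k\le5$, any contact cells, links and owners that we do not specify may be chosen arbitrarily, because $\Phi_1,\dots,\Phi_5$ do not depend on them. A holder who is replaced by $j$ becomes a waiting agent. Throughout the proof, a set is \emph{small} if it is worth less than $1$ to $j$.

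\medskip
\noindent{\bf Step 1: cells.}
If some cell is good for $j$, we free it, give it to $j$, and restart. This raises $\Phi_1$.

From now on, all cells are small. This has two consequences. First, if a star is worth at least $2$ to $j$, then it satisfies the condition in (S3) with $j$ as the holder. Second, define the \emph{excess} of a blossom $A$ by
\[
e(A)=u_j(V(A))-2p(A)=1-\sum_{W\text{ a cell of }A}\bigl(1-u_j(W)\bigr).
\]
All terms of the sum are positive, so for distinct cells $W,W'$ of $A$ we have
\begin{equation}\label{eq:excess}
e(A)\le u_j(W)\qquad\text{and}\qquad e(A)\le u_j(W)+u_j(W')-1 .
\end{equation}
The first inequality also holds if $W$ is the only cell. Consequently, every center $z$ satisfies
\begin{equation}\label{eq:cost}
c(z):=u_j(z)+\sum_{A\text{ owned by }z}e(A)\ \le\ u_j(L(z)).
\end{equation}

\medskip
\noindent{\bf Step 2: links between trees.}
If a link $(U,U')$ joins cells in different trees, we glue their two blossoms along $U\cup U'$. One of these blossoms is a root, so we obtain a scaffold. This raises $\Phi_4$.

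From now on, every open root either is linked to an anchor or has a ring.

\medskip
\noindent{\bf Step 3: anchors.}
The cells linked to an anchor $B$ belong to distinct roots, so they can be freed simultaneously. If $B$ is held by a double and $u_j(L(B))\ge1$, we free these cells, give $L(B)$ to $j$, and restart. The double keeps her other anchor, so this raises $\Phi_1$.

Suppose next that $B$ is single and $u_j(L(B))\ge2$. Build a spanning tree $Y$ of $L(B)$ from spanning trees of $B$ and of the linked cells, joining each cell to $B$ by one edge. If some edge splits $Y$ into two sets that are good for $j$, we free the linked cells, let $j$ replace the holder of $B$ and take both sets, and restart. This raises $\Phi_2$.

Otherwise, every edge of $Y$ has exactly one small side. Direct it away from that side, and let $z$ be a vertex with no outgoing edge. Then all components of $Y-z$ are small, and there is at least one of them because $u_j(z)<1$. The vertex $z$ does not lie in a linked cell $U$, since otherwise one component would contain $L(B)\setminus U$, which is worth more than $1$. Hence each linked cell lies within one component.

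For each component $D$ of $Y-z$, glue along $D$ the roots whose linked cells lie in $D$; if there are none, $D$ becomes a one-cell blossom. The new blossoms are roots of distinct trees. Remove the anchor $B$ and its holder, and make $z$ a center held by $j$. One of the new blossoms becomes the parent of $z$ and the others become its children, with the components as contact cells. The star of $z$ is $L(B)$ and its contact cells are small, so (S3) holds. This raises $\Phi_3$.

From now on, $u_j(L(B))<2$ for single anchors $B$, and $u_j(L(B))<1$ for all other anchors.

\medskip
\noindent{\bf Step 4: near centers.}
Suppose that a near center $y$ has $u_j(L(y))\ge2$. Every blossom owned by $y$ is a child of $y$ or a root of $F$, so these blossoms are roots of distinct trees of $F-y$. We may therefore delete $y$ from $F$ and reinsert it, with any one of them, say $A$, as its parent and the others as its children. Its star is then $L(y)$, and we let $j$ replace its holder. The blossom $A$ is now a root. Every open root remains a root, since $y$ owned none of them. It remains to choose $A$.

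If $\ell(y)=0$, we choose $A$ to be open. It was not a root before, so this raises $\Phi_5$.

If $\ell(y)=\lambda+1>0$, we choose $A$ adjacent to a center $z$ of level $\lambda$. All blossoms owned by $y$ are closed, so the set of open roots does not change. We make $z$ the owner of $A$ and keep all other owners, all links, and all contact cells. The sources of the digraph stay the same. Every new arc leads to $z$ from a center adjacent to $A$, and such a center had level at least $\lambda$, because it had an arc to $y$. Hence no level decreases. If some level increases, we have raised $\Phi_6$. Otherwise, the owner of $A$ now has level $\lambda$ instead of $\lambda+1$, and we have raised $\Phi_7$.

From now on, every near center $z$ satisfies $c(z)\le u_j(L(z))<2$.

\medskip
\noindent{\bf Step 5: rings.}
Suppose that an open root $A$, with link $(U,U')$ and ring as in \eqref{eq:ring}, satisfies
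\begin{equation}\label{eq:heavy}
e(A)+c(z_1)+\dots+c(z_r)>2r .
\end{equation}
We distinguish two cases.

\smallskip
\emph{Case 1: $U\cup U'$ is small.}
Since $c(z_t)<2$ for all $t$, we have $e(A)+c(z_1)>2$. Let $W=U(z_1,A_0)$. If $U'\ne W$, then \eqref{eq:excess} gives
\[
e(A)+e(A_0)\le u_j(U)+u_j(U')+u_j(W)-1<u_j(W).
\]
Bounding the excess of every other blossom owned by $z_1$ by the value of its contact cell, we get $e(A)+c(z_1)<u_j(L(z_1))<2$, a contradiction. Thus $U'=W$. Moreover, by \eqref{eq:excess} and \eqref{eq:cost},
\[
u_j(L(z_1)\cup U)\ge c(z_1)+e(A)>2 .
\]
Delete $z_1$ from $F$. Now $A$ and the blossoms that $z_1$ owned, including $A_0$, are roots of distinct trees. Glue $A$ and $A_0$ along $U\cup U'$. Reinsert $z_1$ with $j$ replacing its holder, with the glued blossom as its parent, and with the other blossoms that it owned as its children. Its contact cell in the parent is $U\cup U'$. Its star is $L(z_1)\cup U$ and all of its contact cells are small, so (S3) holds. This raises $\Phi_4$.

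\smallskip
\emph{Case 2: $U\cup U'$ is good for $j$.}
For $t=1,\dots,r$, let $K_t=L(z_t)\setminus U(z_t,A_{t-1})$; this set is connected. In $F-z_t$, the cell $U$ lies in the tree rooted at $A$, and $U'$ lies in the tree rooted at $A_{t-1}$. The cells contained in $K_t$ belong to roots of further, distinct trees. So, if the holder of $z_t$ is removed, all these cells can be freed simultaneously. If some $K_t$ is good for $j$, we do this, give both $K_t$ and $U\cup U'$ to $j$, and restart. This raises $\Phi_2$.

Assume therefore that all $K_t$ are small. Consider $A$ and all blossoms owned by $z_1,\dots,z_r$, and let $P$ be their total number of members. Let $\calW$ consist of $K_1,\dots,K_r$ and all cells of these blossoms that are not contained in any $K_t$. Each of $A_0,\dots,A_r$ contributes all of its cells, and each of the other blossoms contributes all but one. Hence $|\calW|=2P+2r+1$. By \eqref{eq:heavy},
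\[
\sum_{W\in\calW}u_j(W)=2P+e(A)+\sum_{t=1}^r c(z_t)>2P+2r,
\qquad\text{so}\qquad
\sum_{W\in\calW}\bigl(1-u_j(W)\bigr)<1 .
\]
All sets in $\calW$ are small. It follows that any three of them are together worth more than $2$ to $j$.

Suppose that some $z_t$ is not content. Let $j$ replace its holder, keep its parent $A_t$, and make all blossoms that it owns its children. Any new children were closed roots, hence roots of trees other than that of $A$, so $F$ remains a rooted forest. The star of $z_t$ contains the three sets $K_t$, $U(z_t,A_{t-1})$ and $U(z_t,A_t)$ of $\calW$, so (S3) holds. We keep all owners, links and contact cells. The open roots and the levels do not change, every ring survives, and $z_t$ becomes content. This raises $\Phi_8$.

Finally, suppose that all $z_t$ are content. We then shrink the ring. Let $T$ be the full subtree formed by $z_1,\dots,z_r$ and their neighbors in $F$. Let $K'_t$ consist of $z_t$ and its contact cells in its children other than $A_{t-1}$. We form a new blossom whose members are the agents placed in $T$. Its cells are $K'_1,\dots,K'_r$ and all cells of blossoms of $T$ that are not contained in these sets. If the blossoms of $T$ have $P'$ members in total, there are $P'+r$ members and, by the same count as above, $2(P'+r)+1$ cells.

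Each of the old cells can be avoided, by Lemma~\ref{lem:free} applied to $T$. To avoid $K'_t$, apply the lemma to the trees of $T-z_t$, so as to free $U$, $U'$ and the cells contained in $K'_t$, one in each tree. Then give $U\cup U'$ to the holder of $z_t$, for whom it is good. Thus we have indeed formed a blossom. We contract $T$ to this blossom, which becomes a root. Each center outside $T$ has at most one neighbor in $T$, and its contact cell there is kept or is enlarged to some $K'_t$. So (S3) holds. As $T$ contained at least two blossoms, this raises $\Phi_4$.

\medskip
\noindent{\bf Step 6: the barrier.}
Suppose that none of Steps 1--5 applies. Let $X$ be the set of far centers. Let $R_1,\dots,R_s$ be the vertex sets of the closed blossoms that are not owned by a near center, and let $p_1,\dots,p_s$ be their numbers of members. None of these blossoms is adjacent to a near center, since it would then have an owner, and that owner would be near. Hence, for $t\ge1$, all neighbors of $R_t$ outside $R_t$ lie in $X$. Also, $R_t$ consists of $2p_t+1$ small cells, so $u_j(R_t)<2p_t+1$.

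Let $R_0$ be the rest of $V$, and let $p_0$ be the number of agents placed in it. The owner of an open blossom is near. Thus $R_0$ consists of the anchors, the near centers, the blossoms owned by near centers, and the open roots. Writing $u_j(V(A))=2p(A)+e(A)$ for each of these blossoms, we see that $u_j(R_0)$ is twice their total number of members plus the following terms.
\begin{itemize}[itemsep=1pt]
\item For each anchor $B$, the value $u_j(B)$ plus the excesses of the roots linked to $B$. By \eqref{eq:excess} this is at most $u_j(L(B))$. By Step 3, these terms add up to less than $2$ for each agent who holds one or two anchors.
\item For each open root $A$ with a ring $z_1,\dots,z_r$, the sum $e(A)+\sum_t c(z_t)$. By Step 5, this is at most $2r$.
\item For each near center $z$ that is on no ring, the value $c(z)$. By Step 4, this is less than $2$.
\end{itemize}
Every open root is counted exactly once, by Step 2, and the rings are disjoint. Therefore $u_j(R_0)\le2p_0$, and we have a $1$-barrier. Its order $|X|+p_0+\dots+p_s$ is the number of placed agents.

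All tests and constructions above take polynomial time. This includes the allocations stored with a new blossom, which are assembled from previously stored allocations as described.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Start with the scaffold in which every vertex is a one-cell blossom, and apply Lemma~\ref{lem:step} as long as some agent is waiting. The potential has eight coordinates, each with at most $2m^2+1$ possible values, so there are polynomially many iterations. If a barrier is returned, its order is less than $n$, because some agent is waiting. Otherwise all agents become placed, and the anchors together with Lemma~\ref{lem:free} provide the allocation.
\end{proof}

\section{Maximin Share Guarantee}
To apply Proposition~\ref{prop:main}, we need to know which targets admit no barrier.

\begin{lemma}\label{lem:barrier}
If agent $j$ has a $q$-barrier of order less than $n$, then
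\[
q>\frac{n}{2n-1}\,\SEP_j(I)\qquad\text{and}\qquad q>\MMS_j^{2n-1}(I).
\]
\end{lemma}
\begin{proof}
Let $\tau=(2-1/n)q$. As $p_t+1\le n$, we have $u_j(R_t)<(2p_t+1)q\le(p_t+1)\tau$. Every component of $G-X$ lies in one of the sets $R_t$, and the components in $R_t$ contribute at most $\lfloor u_j(R_t)/\tau\rfloor\le p_t$ to the sum in \eqref{eq:sep}. So \eqref{eq:sep} fails for $X$, and $\tau>\SEP_j(I)$.

For the second claim, consider disjoint connected sets that are each worth at least $q$ to $j$. At most $|X|$ of them meet $X$, and at most $2p_t$ lie in $R_t$. Hence there are at most $2n-2$ of them.
\end{proof}

We can now prove our main result. The algorithm does not compute the shares. Instead it lowers an agent's target whenever that target proves too high, a device that is also used in \cite{BK}.

\begin{theorem}\label{thm:main}
Every instance $I$ with $n$ agents admits a valid allocation $\pi$ such that, for all $i\in N$,
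\[
u_i(\pi(i))\ \ge\ \frac{n}{2n-1}\,\SEP_i(I)\ \ge\ \frac{n}{2n-1}\,\MMS_i(I)
\qquad\text{and}\qquad
u_i(\pi(i))\ \ge\ \MMS_i^{2n-1}(I).
\]
Moreover, a valid allocation with $u_i(\pi(i))\ge\frac12\SEP_i(I)\ge\frac12\MMS_i(I)$ for all $i\in N$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
Let $q_i$ be the larger of $\frac{n}{2n-1}\SEP_i(I)$ and $\MMS_i^{2n-1}(I)$. Apply Proposition~\ref{prop:main} to the agents with $q_i>0$. By Lemma~\ref{lem:barrier}, none of them has a $q_i$-barrier of order less than $n$, so we obtain the required allocation. The other agents receive the empty set.

We turn to the algorithm. If agent $i$ values fewer than $n$ vertices positively, then taking these vertices as $X$ shows that $\SEP_i(I)=0$, and we set her aside. Every other agent has $\SEP_i(I)\ge\MMS_i(I)\ge\mu_i$, where $\mu_i$ is her least positive value for a vertex. Start with $q_i=u_i(V)\ge\SEP_i(I)$ and run the procedure of Proposition~\ref{prop:main}. Whenever it returns a barrier for an agent $j$, multiply $q_j$ by $1-\frac1{2n}$ and run it again. By Lemma~\ref{lem:barrier}, the new target exceeds
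\[
\frac{2n-1}{2n}\cdot\frac{n}{2n-1}\,\SEP_j(I)=\frac12\,\SEP_j(I)\ge\frac{\mu_j}{2}.
\]
Thus $q_j$ is lowered $O(n\log(2u_j(V)/\mu_j))$ times. After polynomially many runs we obtain an allocation, and all targets are still at least half of the separator shares.
\end{proof}

For identical agents, the maximin share is the optimum of the max-min balanced connected partition problem. We therefore improve the factor $3$ of Casel et al.~\cite{CFINZ}.

\begin{corollary}
Given a connected graph with nonnegative vertex weights and an integer $n\le m$, one can compute in polynomial time a partition into $n$ connected parts whose lightest part has at least half the largest possible weight.
\end{corollary}

Since the factor $n/(2n-1)$ is strictly greater than $1/2$, the theorem also has an exact consequence for the path systems studied by Gallai~\cite{Gallai}. For $S\subseteq V$, an \emph{$S$-path} is a path with two distinct ends in $S$.

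\begin{corollary}
Let $S_1,\dots,S_n\subseteq V$, and suppose that for each $i$ the graph contains $n$ vertex-disjoint $S_i$-paths. Then it contains vertex-disjoint paths $P_1,\dots,P_n$ such that $P_i$ is an $S_i$-path for each $i$.
\end{corollary}
\begin{proof}
Let $u_i$ be the indicator function of $S_i$. Then $\MMS_i(I)\ge2$, so Theorem~\ref{thm:main} gives agent $i$ a connected set of value greater than $1$. This set contains two vertices of $S_i$ and a path between them.
\end{proof}

The standard example for the truncated proportional share~\cite{BEF} shows that our guarantee for the separator share cannot be improved.

\begin{example}\label{ex:tight}
Let $G$ be the complete graph on $2n-1$ vertices, and let all $n$ agents value every vertex at $1$. Put $\tau=(2n-1)/n\ge1$. For every $X\subseteq V$ we have $(2n-1-|X|)/\tau\ge n-|X|$, so \eqref{eq:sep} holds and $\SEP_i(I)\ge\tau$. In every valid allocation some agent receives at most one vertex, and hence at most $n/(2n-1)$ of her separator share.\qed
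\end{example}

\section{Conclusions and Future Work}
We have shown that half of the maximin share can be guaranteed on every graph, and we have determined the optimal guarantee for the separator share. The main remaining question is the optimal constant for the maximin share itself. Theorem~\ref{thm:main} and the cycles of Lonc and Truszczynski~\cite{LT} place it between $1/2$ and $3/4$, and we have not been able to close this gap. By Example~\ref{ex:tight}, a larger constant would have to use more about the agents' maximin partitions than the inequalities \eqref{eq:sep}. It would also be interesting to reduce the number $2n-1$ of pieces in the second guarantee of Theorem~\ref{thm:main}, and to find a faster algorithm, as we have made no attempt to optimize the running time. Finally, one may ask whether similar methods apply to chores.

\end{document}
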